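# Powers of matrices, window decay, and dual Gabor frames

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that the canonical dual of a Gabor window inherits its decay, for even weights satisfying the Gelfand–Raikov–Shilov condition. The proof rests on one entrywise estimate for the powers of a matrix, which takes the place of the Wiener-type lemmas used so far. It applies to rational and irrational lattices, and to the canonical tight window. Strohmer formulated this decay theorem in 2000 for windows in a weighted $L_1$-space. We show that it is false in that form. We prove it with a uniformity hypothesis added, and we prove an almost everywhere version without that hypothesis. The same estimate also yields his exponential rate for the finite section method.

## 1 Introduction

A Gabor expansion analyzes a signal with one window and reconstructs it with another. In applications such as filter banks and pulse shaping, both windows should be well localized, although only one of them can be prescribed.

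For $g\in L_2(\mathbb R)$ write $g_{x,\omega}(t)=e^{2\pi i\omega t}g(t-x)$, and let $a,b>0$. The triple $(g,a,b)$ generates a *Gabor frame* with bounds $A,B>0$ if

$$A\|f\|^2\le\sum_{r,m\in\mathbb Z}|\langle f,g_{ra,mb}\rangle|^2\le B\|f\|^2,\qquad f\in L_2(\mathbb R).$$

The *frame operator* $Sf=\sum_{r,m}\langle f,g_{ra,mb}\rangle g_{ra,mb}$ then satisfies $AI\le S\le BI$. We put $\gamma_s=S^{-s}g$ for $s\in\{1,\frac12\}$. Thus $\gamma=\gamma_1$ is the canonical *dual window*, and $\gamma_{1/2}$ is the canonical *tight window*.

The central result of Strohmer's paper [Str, Theorem 3.4] asserts that

$$ab\in\mathbb Q,\qquad \int|g|\,w<\infty\qquad\Longrightarrow\qquad\int|\gamma|\,w<\infty \tag{1}$$

for every weight $w$ that satisfies the Gelfand–Raikov–Shilov (GRS) condition. Statement numbers from [Str] refer to the arXiv version.

**As printed, (1) is false, even for $w=1$.** The argument in [Str] inverts a matrix for each value of a parameter $t$. Its last step needs a bound on these inverses that is uniform in $t$, and integrability of $g$ does not provide one. The weight must also be assumed even. We therefore prove the corrected theorem, in a form that includes the established version for amalgam spaces [KO].

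Section 2 contains the matrix estimate and the proof of the decay theorem. That proof is self-contained. In Section 3 we show that neither correction can be omitted. In Section 4 we apply the same estimate to the approximation of $\gamma$ by finite sections, and recover Theorems 2.2 and 2.4 of [Str].

We close this section with notation. A *weight* is a positive, locally integrable function on $\mathbb R$ with $w(t_1+t_2)\le w(t_1)w(t_2)$. The *GRS condition* is $w(\pm n)^{1/n}\to1$ as $n\to\infty$. Weights are even unless we say otherwise. Then $w(t)^2\ge w(0)\ge1$, and we may reset $w(0)=1$. The inequality $2\sqrt{w(t)}\le\int_0^1(w(x)+w(t-x))\,dx$ shows that $w$ is locally bounded. Hence the GRS condition gives

$$w(t)\le C_\varepsilon e^{\varepsilon|t|}\qquad\text{for every }\varepsilon>0. \tag{2}$$

A weight on $\mathbb Z^d$ is a submultiplicative function $v\ge1$ with $v(0)=1$. The norm of $\ell_{1,v}$ is $\|x\|_v=\sum_k|x(k)|v(k)$, and it satisfies $\|x*y\|_v\le\|x\|_v\|y\|_v$. We write $|k|$ for the maximum norm on $\mathbb Z^d$ and $\chi_R$ for the indicator function of $\{|k|\le R\}$.

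Let $J=[0,1/b)$. For a function $f$ on $\mathbb R$ define the sequences

$$f[t]=\big(f(t+k/b)\big)_{k\in\mathbb Z},\qquad f^\sharp(k)=\operatorname*{ess\,sup}_{t\in J}|f(t+k/b)|.$$

With $v(k)=w(k/b)$, the numbers $w(t+k/b)$ and $v(k)$ are comparable, uniformly in $t\in J$ and $k\in\mathbb Z$. So the space $L_{1,w}=\{f:\int|f|w<\infty\}$ is characterized by $\int_J\|f[t]\|_v\,dt<\infty$. The *Wiener amalgam space* $W_w=W(L_\infty,\ell_{1,w})$ is defined by $\|f^\sharp\|_v<\infty$. It is contained in $L_{1,w}$.

## 2 Band matrices and decay of dual Gabor frames

Which decay conditions pass from $g$ to $\gamma$? The earlier answers closest to ours are the following.

(i) For rational $ab$, Feichtinger and Gröchenig [FG] and Strohmer [Str] use the block Laurent structure of $S$ and commutative Wiener lemmas.

(ii) For arbitrary $ab$ and windows in a weighted Feichtinger algebra, Gröchenig and Leinert [GL] prove a Wiener lemma for twisted convolution. They use the theory of symmetric group algebras.

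(iii) For arbitrary $ab$ and $g\in W_w$, Krishtal and Okoudjou [KO] deduce $\gamma_s\in W_w$ from Baskakov's noncommutative Wiener lemma [Bas]. See also [BCKOR].

In each case the difficulty lies in a Wiener lemma. We will instead estimate the Neumann series directly.

We call a sequence $c\ge0$ an *envelope* of a matrix $K=(K_{kl})_{k,l\in\mathbb Z^d}$ if $|K_{kl}|\le c(k-l)$ for all $k,l$. The symbol $\|K\|$ denotes the operator norm on $\ell_2$.

**Lemma 2.1.** *Let $K$ have a summable envelope $c$, and let $\|K\|\le\rho$. Fix an integer $N\ge0$ and set*

$$u(0)=\rho+\sum_{|j|>N}c(j),\qquad u(j)=0\quad(0<|j|\le N),\qquad u(j)=c(j)\quad(|j|>N).$$

*Then $\chi_{nN}*u^{*n}$ is an envelope of $K^n$ for every $n\ge0$.*

*Proof.* Split $K=\sum_jF_j$ as follows. The matrix $F_0$ is the band $|k-l|\le N$ of $K$. For $|j|>N$, the matrix $F_j$ is the single diagonal $k-l=j$ of $K$. The remaining $F_j$ are zero.

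For $|j|>N$ we have $\|F_j\|\le c(j)$. Since $F_0=K-\sum_{|j|>N}F_j$, it follows that $\|F_j\|\le u(j)$ for all $j$. Moreover $(F_j)_{kl}=0$ unless $|k-l-j|\le N$.

Consequently the $(k,l)$ entry of $F_{j_1}\cdots F_{j_n}$ vanishes unless $|k-l-j_1-\dots-j_n|\le nN$. In any case this entry is bounded by the norm of the product, hence by $u(j_1)\cdots u(j_n)$. Expanding $K^n$, we obtain

$$|(K^n)_{kl}|\le\sum_{j_1,\dots,j_n}u(j_1)\cdots u(j_n)\,\chi_{nN}(k-l-j_1-\dots-j_n)=(\chi_{nN}*u^{*n})(k-l).\qquad\square$$

**Theorem 2.2.** *Let $v$ be a weight on $\mathbb Z^d$ and let $s\in\{1,\frac12\}$. Let $G$ be a matrix with $0<AI\le G\le BI$ and with an envelope $c\in\ell_{1,v}$. Choose $N$ such that*

$$\sum_{|j|>N}c(j)v(j)\le A/4. \tag{3}$$

*Then $G^{-s}$ has an envelope $\tilde c$, determined by $c,A,B,N,s$ alone, with*

$$\|\tilde c\|_v\le B^{-s}\sum_{n\ge0}\theta^n\|\chi_{nN}\|_v,\qquad\theta=1-\frac A{2B}. \tag{4}$$

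*If $v(k)\le C_\varepsilon e^{\varepsilon|k|}$ for every $\varepsilon>0$, then this series converges.*

*Proof.* The matrix $K=I-G/B$ has norm at most $1-A/B$, and off the main diagonal it is dominated by $c/B$. By (3), the sequence $u$ of Lemma 2.1 satisfies

$$\|u\|_v\le1-\frac AB+2\cdot\frac A{4B}=\theta.$$

The binomial series gives

$$G^{-s}=B^{-s}\sum_{n\ge0}\beta_nK^n, \tag{5}$$

with $\beta_n=1$ for $s=1$ and $\beta_n=4^{-n}\binom{2n}n\le1$ for $s=\frac12$. Hence $\tilde c=B^{-s}\sum_n\chi_{nN}*u^{*n}$ is an envelope of $G^{-s}$, and it obeys (4).

For the last claim use $\|\chi_{nN}\|_v\le C_\varepsilon(2nN+1)^de^{\varepsilon nN}$, with $\varepsilon$ so small that $\theta e^{\varepsilon N}<1$. $\square$

The link with Gabor frames is the standard matrix form of the frame operator [Wal, RS]. For $g\in L_2(\mathbb R)$ put

$$G(t)_{kl}=\frac1b\sum_{r\in\mathbb Z}g(t+k/b-ra)\,\overline{g(t+l/b-ra)},\qquad k,l\in\mathbb Z. \tag{6}$$

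These series converge absolutely for almost every $t$. We include the proof of what we need.

**Lemma 2.3.** *The triple $(g,a,b)$ generates a frame with bounds $A,B$ if and only if $AI\le G(t)\le BI$ for almost every $t\in J$. In that case $\gamma_s[t]=G(t)^{-s}g[t]$ for almost every $t\in J$.*

*Proof.* Let $f$ be bounded with compact support. Then $\|f\|^2=\int_J\|f[t]\|^2dt$, and Parseval's identity for Fourier series on $J$ gives

$$\sum_{r,m}|\langle f,g_{ra,mb}\rangle|^2=\frac1b\sum_r\int_J\Big|\sum_lf(t+l/b)\,\overline{g(t+l/b-ra)}\Big|^2dt=\int_J\langle G(t)f[t],f[t]\rangle\,dt.$$

Such functions are dense, so the bounds on $G(t)$ imply the frame inequality. For the converse take $f[t]=1_E(t)\,x$, where $E\subset J$ is measurable and $x$ runs through the countably many finitely supported sequences over $\mathbb Q+i\mathbb Q$.

The displayed identity now shows that $(Sf)[t]=G(t)f[t]$ for all $f\in L_2(\mathbb R)$. Applying (5) to $S$ and to $G(t)$ gives the last assertion. $\square$

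We can now prove the main result.

**Theorem 2.4.** *Let $(g,a,b)$ generate a Gabor frame for $L_2(\mathbb R)$, let $w$ be an even weight satisfying the GRS condition, and let $s\in\{1,\frac12\}$.*

*(a) If $g\in W_w$, then $\gamma_s\in W_w\subset L_{1,w}$. There is no restriction on $ab$.*

*(b) Let $ab=p/q$ with $p,q\in\mathbb N$, and let $g\in L_{1,w}$. Then*

$$\sum_k|\gamma_s(t+k/b)|\,w(t+k/b)<\infty\qquad\text{for almost every }t.$$

*Put $h=1/(qb)$. If the series $\sum_i|g(t+ih)|\,w(ih)$, which converges almost everywhere, converges uniformly on $J$ outside a null set, then $\gamma_s\in L_{1,w}$.*

*Proof.* Let $v(k)=w(k/b)$. By (2), the series in (4) converges for every $N$. If $\tilde c$ is an envelope of $G(t)^{-s}$, then Lemma 2.3 gives the entrywise inequality

$$|\gamma_s[t]|\le\tilde c*|g[t]|. \tag{7}$$

So we only have to find envelopes for $G(t)$ and apply Theorem 2.2.

(a) Each interval $J+i/b$ contains at most $m=\lceil1/(ab)\rceil$ of the points $t+l/b-ra$, $r\in\mathbb Z$. By (6), the sequence

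$$c(j)=\frac mb\sum_ig^\sharp(i+j)\,g^\sharp(i)$$

is therefore an envelope of $G(t)$ for almost every $t$. Since $v$ is even, $\|c\|_v\le\frac mb\|g^\sharp\|_v^2<\infty$. Theorem 2.2 yields an envelope $\tilde c\in\ell_{1,v}$ of $G(t)^{-s}$ that does not depend on $t$. By (7), $\gamma_s^\sharp\le\tilde c*g^\sharp\in\ell_{1,v}$.

(b) Since $a=ph$ and $1/b=qh$, the matrix $G(t)$ has the envelope

$$c_t(j)=\frac1b\sum_i|g(t+(i+qj)h)|\,|g(t+ih)|.$$

Let $R_M(t)=\sum_{|i|\ge M}|g(t+ih)|\,w(ih)$. We have $v(j)\le w((i+qj)h)\,w(ih)$. If $|j|>N$, then one of $|i|$ and $|i+qj|$ is at least $N/2$. Thus

$$\|c_t\|_v\le\frac1bR_0(t)^2,\qquad\sum_{|j|>N}c_t(j)v(j)\le\frac2bR_0(t)R_{N/2}(t). \tag{8}$$

As $g\in L_{1,w}$, the function $R_0$ is integrable on $J$, and so it is finite almost everywhere. Hence (3) holds for almost every $t$ with some $N=N(t)$. From (4) and (7) we get

$$\|\gamma_s[t]\|_v\le C_{N(t)}\,\|g[t]\|_v<\infty, \tag{9}$$

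where $C_N$ is the right side of (4). This is the first assertion.

Now assume uniform convergence, so that $R_M\to0$ uniformly. The window is bounded, because $|g(t+k/b)|^2\le b\,G(t)_{kk}\le bB$. Hence $R_0$ is bounded too. By (8), a single $N$ serves for almost all $t$. Integrating (9) over $J$ gives $\gamma_s\in L_{1,w}$. $\square$

**Remark.** (i) The Fourier transform carries the frame operator of $(g,a,b)$ to that of $(\hat g,b,a)$. So Theorem 2.4 holds equally for decay in frequency.

(ii) The case $s=\frac12$ is the one used for OFDM pulse design in [Str, Section 4]. Here it requires no separate argument.

It is worth comparing this proof with the known ones. Part (a) is the theorem of [KO]. The qualitative content of Theorem 2.2 goes back to Gohberg, Kaashoek and Woerdeman [GKW], Kurbatov [Kur], Baskakov [Bas] and Sjöstrand [Sjö]. The usual proofs rely on the operator-valued Wiener lemma of Bochner and Phillips [BP], or on partitions of unity and commutator estimates.

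Two of our ingredients are also old. Counting the bandwidth of powers is the classical method for band matrices; see Demko, Moss and Smith [DMS]. Splitting off a small tail is the idea of Newman's proof of the scalar Wiener lemma [New]. Baskakov and Krishtal [BK] use such a splitting for operators. They invert the band part and control the perturbation in norms built from cut-off functions at an adjustable scale. Bickel and Lindner [BL] treat band matrices by a Neumann series. In the arXiv version, however, their passage to general matrices uses continuity of inversion in the smaller algebra, which presupposes the conclusion.

The obstacle for a direct argument is noncommutativity. In the expansion of $K^n$, the tail factors separate the powers of the band. Estimating each of these powers separately costs a constant depending on $N$ for every tail factor, and the smallness of the tail need not compensate for it.

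Lemma 2.1 avoids this loss by cutting the tail into single diagonals. A single diagonal shifts a band without widening it, so the factor $\|\chi_{nN}\|_v$ is paid only once for the whole product. This step, which we have not seen elsewhere, is our contribution. It removes the need for maximal ideals, representation theory, cut-off functions and contour integrals.

## 3 Integrable windows with non-integrable duals

Can the uniform convergence in Theorem 2.4(b) be dropped? The answer is no for all the customary weights, with or without oversampling. The reason is that the norm of an inverse in the Wiener algebra can be unexpectedly large; compare Nikolski [Nik].

**Theorem 3.1.** *Let $w$ be an even weight that is nondecreasing on $[0,\infty)$. Let $b=1$ and $a=1/q$ with $q\in\mathbb N$. Then there is a window $g\in L_{1,w}$ such that $(g,a,b)$ generates a Gabor frame and $\gamma\notin L_{1,w}$.*

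*Proof.* For a function $f$ on the unit circle, let $\|f\|_w$ be the $\ell_{1,w}$-norm of its Fourier coefficients. We first show that

$$\sup\big\{\|1/f\|_w/\|f\|_w:\ f\text{ a trigonometric polynomial},\ |f-1|\le\tfrac12\big\}=\infty. \tag{10}$$

For $w(t)=e^{\sqrt{|t|}}$ this is immediate. Indeed, $f=1-z^n/2$ has $\|f\|_w=1+e^{\sqrt n}/2$, while $\|1/f\|_w\ge e^{\sqrt{2n}}/4$.

In general, suppose that the supremum is a finite number $C$. If $P$ is a polynomial with $|P|\le\frac12$ on the circle, then $P^2$ is the mean of $\zeta^{-2}(1-\zeta P)^{-1}$ over $|\zeta|=1$. Hence $\|P^2\|_w\le C(1+\|P\|_w)$. The identity $4PQ=(P+Q)^2-(P-Q)^2$ then gives

$$\|PQ\|_w\le\tfrac C2\,(1+\|P\|_w+\|Q\|_w)\qquad\text{whenever }|P|,|Q|\le\tfrac14. \tag{11}$$

Let $n\ge32$ be a power of two. The Rudin–Shapiro polynomial of length $n$ has the form $\sum_{k=0}^{n-1}\pm z^k$ and is bounded by $\sqrt{2n}$ on the circle [Rud]. Let $P$ be this polynomial multiplied by $\eta=1/(4\sqrt{2n})$, and let $Q(z)=P(z^n)$. The coefficients of $PQ$ of order $0,\dots,n^2-1$ all have modulus $\eta^2$. Monotonicity of $w$ gives

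$$\|PQ\|_w\ge n\eta\,\|Q\|_w,\qquad\|Q\|_w\ge\|P\|_w\ge n\eta\ge1.$$

By (11), $\sqrt{n/32}=n\eta\le3C/2$, which fails for large $n$. This proves (10).

Now choose trigonometric polynomials $f_j$, $j\ge1$, with $|f_j-1|\le\frac12$ and $\|1/f_j\|_w\ge j^2\|f_j\|_w$. Since $\|f_j\|_w\ge\frac12$, for small $\kappa>0$ there are disjoint intervals $E_j\subset[0,a)$ of length $\kappa/(j^2\|f_j\|_w)$. Define $g$ by

$$\sum_kg(t+k)z^k=\begin{cases}f_j(z),&t\in E_j,\\1,&t\in[0,a)\setminus\bigcup_jE_j,\\0,&t\in[a,1).\end{cases}$$

Then $g\in L_2(\mathbb R)$. Also $g\in L_{1,w}$, because $\sum_j|E_j|\,\|f_j\|_w=\kappa\sum_jj^{-2}<\infty$.

For $t\in[0,a)$, only the terms with $r\in q\mathbb Z$ contribute to (6). So $G(t)$ is the Laurent matrix with symbol $|f_j|^2$ if $t\in E_j$, and it is the identity for the other $t\in[0,a)$. Since $G$ has period $a$, Lemma 2.3 shows that we have a frame with bounds $\frac14$ and $\frac94$.

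The same lemma gives $\sum_k\gamma(t+k)z^k=1/\overline{f_j(z)}$ for $t\in E_j$. As $w$ is even,

$$\int_0^1\|\gamma[t]\|_w\,dt\ge\sum_j|E_j|\,\|1/f_j\|_w\ge\sum_j\kappa=\infty.\qquad\square$$

**Remark.** Evenness cannot be dropped either. The function $w(t)=1+\max(t,0)$ is submultiplicative and satisfies the GRS condition. Take $a=b=1$ and

$$g=1_{[0,1)}-\sum_{k\ge1}\frac1{4k^2}\,1_{[-k,-k+1)}.$$

Then $g\in W_w$. The symbol $f=1-\sum_{k\ge1}z^{-k}/(4k^2)$ satisfies $|f-1|\le\frac12$, so $g$ generates a frame as above. Expanding $1/\bar f$ in a geometric series shows that $\gamma\ge1/(4k^2)$ on $[k,k+1)$ for $k\ge1$. Hence $\gamma\notin L_{1,w}$.

## 4 Finite sections and orthogonal projections

We turn to the computation of $\gamma$. Let $Hf=(\langle f,g_{k/b,l/a}\rangle)_{k,l\in\mathbb Z}$, and let $\sigma=(ab\,\delta_{k0}\delta_{l0})_{k,l\in\mathbb Z}$. We use the standard duality theory of Gabor frames [Jan, DLL, RS], which is also the starting point in [Str]. It states that, for a frame with bounds $A,B$,

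$$abA\,I\le HH^*\le abB\,I,\qquad\gamma=H^*(HH^*)^{-1}\sigma. \tag{12}$$

Let $P_n$ be the restriction to the indices $|k|,|l|\le n$, and put $H_n=P_nH$. The approximation proposed in [Str] is

$$\gamma^{(n)}=H_n^*(H_nH_n^*)^{-1}P_n\sigma.$$

**Theorem 4.1.** *If $(g,a,b)$ generates a Gabor frame, then $\|\gamma-\gamma^{(n)}\|\to0$. If moreover $|g(t)|\le Ce^{-\lambda|t|}$ and $|\hat g(\omega)|\le De^{-\lambda|\omega|}$ with $\lambda>0$, then*

$$\|\gamma-\gamma^{(n)}\|\le C'e^{-\lambda'n}$$

*with constants $C'$ and $\lambda'\in(0,\lambda)$ that do not depend on $n$.*

*Proof.* By (12), $H\gamma=\sigma$. So $\gamma^{(n)}=H_n^*(H_nH_n^*)^{-1}H_n\gamma$ is the orthogonal projection of $\gamma$ onto the range of $H_n^*$. With $x=(HH^*)^{-1}\sigma$, this range contains $H^*P_nx$. Therefore

$$\|\gamma-\gamma^{(n)}\|\le\|H^*(x-P_nx)\|\le\sqrt{abB}\;\|x-P_nx\|\to0. \tag{13}$$

Now assume exponential decay. From $|y|+|y-t|\ge\frac12(|y|+|t|)$ we get

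$$|\langle g,g_{t,\omega}\rangle|\le C^2\int e^{-\lambda|y|-\lambda|y-t|}\,dy\le\frac{4C^2}\lambda e^{-\lambda|t|/2}.$$

By Plancherel's theorem, the same bound holds with $D$ and $\omega$ in place of $C$ and $t$. Thus $HH^*$ has an envelope $C_1e^{-\mu|j|}$ on $\mathbb Z^2$, where $\mu=\lambda/(2\max(a,b))$.

Apply Theorem 2.2 to $HH^*$, with the bounds $abA$ and $abB$. Choose $N$ so that (3) holds for the weight $e^{\mu|j|/2}$. Then choose $0<\lambda'<\min(\lambda,\mu/2)$ with $\theta e^{\lambda'N}<1$. Condition (3) remains valid for $v(j)=e^{\lambda'|j|}$, and the series in (4) converges because $\|\chi_{nN}\|_v\le(2nN+1)^2e^{\lambda'nN}$.

Hence $x\in\ell_{1,v}$, and $\|x-P_nx\|\le e^{-\lambda'n}\|x\|_v$. Inserting this in (13) completes the proof. $\square$

**Remark.** Let $v$ be a weight on $\mathbb Z^2$ with $v(j)\le C_\varepsilon e^{\varepsilon|j|}$ for every $\varepsilon>0$. Suppose that $(|\langle g,g_{k/b,l/a}\rangle|)_{k,l}\in\ell_{1,v}$. Then Theorem 2.2 and (12) give

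$$\gamma=\sum_{k,l}x_{kl}\,g_{k/b,l/a}\qquad\text{with }x\in\ell_{1,v}.$$

This is the key step in the theorem of Gröchenig and Leinert [GL] on dual windows, so that step also follows from Lemma 2.1.

## References

[Bas] A. G. Baskakov, Asymptotic estimates for elements of matrices of inverse operators, and harmonic analysis, *Siberian Math. J.* 38 (1997).

[BCKOR] R. Balan, J. G. Christensen, I. A. Krishtal, K. A. Okoudjou, J. L. Romero, Multi-window Gabor frames in amalgam spaces, *Math. Res. Lett.* 21 (2014), 55–69.

[BK] A. G. Baskakov, I. A. Krishtal, Memory estimation of inverse operators, arXiv:1103.2748.

[BL] P. Bickel, M. Lindner, Approximating the inverse of banded matrices by banded matrices with applications to probability and statistics, arXiv:1002.4545.

[BP] S. Bochner, R. S. Phillips, Absolutely convergent Fourier expansions for non-commutative normed rings, *Ann. of Math.* 43 (1942), 409–418.

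[DLL] I. Daubechies, H. J. Landau, Z. Landau, Gabor time-frequency lattices and the Wexler–Raz identity, *J. Fourier Anal. Appl.* 1 (1995), 437–478.

[DMS] S. Demko, W. F. Moss, P. W. Smith, Decay rates for inverses of band matrices, *Math. Comp.* 43 (1984), 491–499.

[FG] H. G. Feichtinger, K. Gröchenig, Gabor frames and time-frequency analysis of distributions, *J. Funct. Anal.* 146 (1997), 464–495.

[GKW] I. Gohberg, M. A. Kaashoek, H. J. Woerdeman, The band method for positive and strictly contractive extension problems: an alternative version and new applications, *Integral Equations Operator Theory* 12 (1989), 343–382.

[GL] K. Gröchenig, M. Leinert, Wiener's lemma for twisted convolution and Gabor frames, *J. Amer. Math. Soc.* 17 (2004), 1–18.

[Jan] A. J. E. M. Janssen, Duality and biorthogonality for Weyl–Heisenberg frames, *J. Fourier Anal. Appl.* 1 (1995), 403–436.

[KO] I. A. Krishtal, K. A. Okoudjou, Invertibility of the Gabor frame operator on the Wiener amalgam space, *J. Approx. Theory* 153 (2008); arXiv:0705.1335.

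[Kur] V. G. Kurbatov, Algebras of difference and integral operators, *Funct. Anal. Appl.* 24 (1990).

[New] D. J. Newman, A simple proof of Wiener's $1/f$ theorem, *Proc. Amer. Math. Soc.* 48 (1975), 264–265.

[Nik] N. Nikolski, In search of the invisible spectrum, *Ann. Inst. Fourier* 49 (1999), 1925–1998.

[RS] A. Ron, Z. Shen, Weyl–Heisenberg frames and Riesz bases in $L_2(\mathbb R^d)$, *Duke Math. J.* 89 (1997), 237–282.

[Rud] W. Rudin, Some theorems on Fourier coefficients, *Proc. Amer. Math. Soc.* 10 (1959), 855–859.

[Sjö] J. Sjöstrand, Wiener type algebras of pseudodifferential operators, *Séminaire Équations aux Dérivées Partielles 1994–1995*, École Polytechnique.

[Str] T. Strohmer, Approximation of dual Gabor frames, window decay, and wireless communications, arXiv:math/0010244 (October 2000).

[Wal] D. F. Walnut, Continuity properties of the Gabor frame operator, *J. Math. Anal. Appl.* 165 (1992), 479–504.
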